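\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thr]{Claim}

\DeclareMathOperator{\mad}{mad}
\let\le\leqslant
\let\ge\geqslant

\title{Short proofs for disjoint list-colorings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen proved that a planar graph can be colored from any lists of size $5$.
Cambie, Cames van Batenburg and Zhu proved that lists of size $8$ can even be
partitioned into $8$ proper colorings. They showed that size $5$ suffices in the
absence of triangles, and that size $4$ suffices, and is needed, for every
girth from $5$ on.

We give a short self-contained proof of this theorem, with the upper bounds in
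the correspondence setting. The bound $8$ comes from a one-paragraph induction
on the outer face, which needs no decomposition theorem. We also give a short
computer-free proof of the more general form of the theorem, in which the bound
$8$ holds for all graphs of maximum average degree less than $6$. This form is
not reached by the recent proof through arboricity.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-list-assignment} $L$ gives each vertex $v$ of a graph $G$ a set
$L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring in which each
vertex uses a color from its own list. A planar graph always has an
$L$-coloring if $k=5$~\cite{Tho94}, if $k=4$ and there are no triangles (by
degeneracy), and if $k=3$ and the girth is at least $5$~\cite{Tho95}.

Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK} asked for more, namely
an \emph{$L$-packing}: $k$ $L$-colorings which together use each color of each
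list exactly once. The \emph{list packing number} $\chi_\ell^\star(G)$ is the
least $k$ for which every $k$-list-assignment has a packing. Replacing lists by
the correspondence-covers of Dvo\v{r}\'ak and Postle~\cite{DP} gives the
\emph{correspondence packing number} $\chi_c^\star(G)\ge\chi_\ell^\star(G)$,
defined in Section~\ref{sec:notation}. Our subject is the following theorem of
Cambie, Cames van Batenburg and Zhu.

\begin{thr}[{\cite[Thm.~1.3]{CCZ23}}]\label{thm:planar}
Every planar graph $G$ satisfies
\[
\chi_c^\star(G)\le
\begin{cases}
8 & \text{always,}\\
5 & \text{if $G$ has no triangle,}\\
4 & \text{if the girth of $G$ is at least $5$.}
\end{cases}
\]
For each $g\ge5$, some planar graph of girth $g$ has list packing number $4$.
\end{thr}

They obtained the upper bounds from a more general statement about the maximum
average degree $\mad(G)$.

\begin{thr}[{\cite[Thm.~1.7]{CCZ23}}]\label{thm:mad}
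Every graph $G$ satisfies
\[
\chi_c^\star(G)\le
\begin{cases}
8 & \text{if $\mad(G)<6$,}\\
5 & \text{if $\mad(G)<4$,}\\
4 & \text{if $\mad(G)<10/3$,}\\
2 & \text{if $\mad(G)<2$.}
\end{cases}
\]
\end{thr}

Three proofs of the planar bounds are known. The one in~\cite{CCZ23} relies on
computer enumeration. Cranston and Smith-Roberge~\cite{CSR} independently gave
a proof by hand, through a detailed analysis of matchings. The simplest is the
recent proof of Cambie, Cames van Batenburg and Zhu~\cite{CCZ26}. They show that
a union of $r$ forests has $\chi_c^\star\le2^r$, and then apply the arboricity
theorem of Nash-Williams~\cite{NW}. This even gives $4$ for triangle-free planar
graphs. It does not give the first two cases of Theorem~\ref{thm:mad}, and
\cite[Section~5]{CCZ26} raises the problem of finding an elegant proof of the
first. As far as we know, that case has so far only been proved with a computer.

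We prove both theorems in full. The only facts we quote are Hall's theorem,
Euler's formula, and the existence of a vertex of degree at most $2$ in an
outerplanar graph. There are two main simplifications.
\begin{itemize}
\item The bound $8$ for planar graphs is proved by a direct induction of one
paragraph. The Nash-Williams theorem is not needed.
\item The first two cases of Theorem~\ref{thm:mad} get a common proof, based on
two short lemmas about permutations. No enumeration is needed.
\end{itemize}
For the bound $4$ and its sharpness we claim no new idea. We give compact
versions of the arguments in~\cite{CCZ26} and~\cite{CCZ23}, and prove the
decomposition into two forests instead of quoting it.
Table~\ref{table:overview} compares the proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcllll}
\toprule
class & bound & \cite{CCZ23} & \cite{CSR} & \cite{CCZ26} & here\\
\midrule
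planar & $8$ & computer & by hand & Nash-Williams & Section~\ref{sec:planar}\\
$\mad<6$ & $8$ & computer & planar case & $\mad<38/7$ only & Section~\ref{sec:mad}\\
$\mad<4$ & $5$ & computer & by hand & $\mad<18/5$ only & Section~\ref{sec:mad}\\
$\mad<10/3$ & $4$ & computer & triangle-free case & Nash-Williams & Section~\ref{sec:trianglefree}\\
\bottomrule
\end{tabular}
\caption{The upper bounds on $\chi_c^\star$ and their proofs.}
\label{table:overview}
\end{table}

\subsection{Methods and Outline}

An edge can be made harmless by cutting the lists at its ends into matching
halves. This idea is the Key Lemma of~\cite{CCZ26}, and a similar product
argument for strong colorings appears in work of Alon~\cite{Alon}.
In~\cite{CCZ26} the halves are chosen along forests that have to be found
first. For planar graphs we instead prescribe arbitrary halves on the outer
face, and let each deleted vertex determine the halves of the neighbors it
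exposes. Reserving colors for an outer vertex is the technique of
Thomassen~\cite{Tho94}, which Cames van Batenburg, Cranston and
Kardo\v{s}~\cite{CCK} adapted to three disjoint colorings. Our order of deletion
is familiar from canonical orderings and Schnyder's trees~\cite{FPP,Sch}.

For Theorem~\ref{thm:mad} we keep the reducible configurations and the
discharging of~\cite{CCZ23}, and change the reason why the configurations are
reducible. Lemma~\ref{lem:bad} is a variant of \cite[Cor.~5.3 and
Lem.~6.2]{CCZ23} with a much shorter proof. Lemma~\ref{lem:repack} replaces the
computer counts and the case analysis of \cite[Lem.~6.1 and~6.3]{CCZ23}. For
lists of size $5$, both lemmas have close relatives in \cite[Section~2]{CSR}.

Sections~\ref{sec:notation} and~\ref{sec:lemmas} contain the definitions and two
extension lemmas. Theorem~\ref{thm:planar} is proved in
Sections~\ref{sec:trianglefree} and~\ref{sec:planar}. Section~\ref{sec:mad} is
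needed only for Theorem~\ref{thm:mad}.

\section{Notation and definitions}\label{sec:notation}

Graphs are finite and simple, except in Lemma~\ref{lem:twoforests}. We write
$[k]=\{1,\dots,k\}$, and $e(X)$ for the number of edges with both ends in $X$.
Thus $\mad(G)$ is the maximum of $2e(X)/|X|$ over all nonempty
$X\subseteq V(G)$.

A \emph{$k$-fold cover} of $G$ consists of disjoint $k$-sets $L(v)$, one for each
vertex, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. A
\emph{coloring} picks $c(v)\in L(v)$ for each $v$, so that no two chosen
elements are matched. A \emph{packing} is a sequence $\vec c=(c_1,\dots,c_k)$ of
colorings such that $\vec c(v)=(c_1(v),\dots,c_k(v))$ is an ordering of $L(v)$
for each $v$. The number $\chi_c^\star(G)$ is the least $k\ge1$ for which all
$k$-fold covers of $G$ have a packing. A list-assignment becomes a cover when
equal colors at adjacent vertices are matched. Enlarging a matching creates no
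new packing, so in proofs of upper bounds \emph{we assume that every $M_{uv}$ is
perfect}. A \emph{partial packing} is a packing of an induced subgraph, whose
vertices we call \emph{packed}.

The \emph{board} of $v$ is the $k\times k$ array of cells $L(v)\times[k]$. A
\emph{line} is a row or a column. A \emph{permutation} is a set of $k$ cells, one
in each line, and we identify $\vec c(v)$ with the permutation
$\{(c_i(v),i):i\in[k]\}$. The matching $M_{uv}$ carries the board of $u$ onto the
board of $v$, and the edge $uv$ requires that $\vec c(v)$ be disjoint from the
image of $\vec c(u)$. So each packed neighbor \emph{forbids} one permutation on
the board of $v$. The ways to pack $v$ are the \emph{common derangements} of the
forbidden permutations, that is, the permutations disjoint from all of them.

For even $k$, a \emph{half} at $v$ is a set $S(v)\subseteq L(v)$ of size $k/2$. A
packed vertex $v$ \emph{respects} $S(v)$ if
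$\{c_1(v),\dots,c_{k/2}(v)\}=S(v)$. Halves at adjacent vertices $u,v$ are
\emph{opposite} if $M_{uv}$ matches $S(u)$ with $L(v)\setminus S(v)$. This
relation is symmetric, and each half at $u$ has exactly one opposite at $v$.

\section{Two technical lemmas for packing}\label{sec:lemmas}

The first lemma is the Frobenius--K\"onig form of Hall's theorem.

\begin{lem}\label{lem:hall}
Let $Q$ be a set of cells of a $k\times k$ board, with at most $d$ in each line.
If every permutation meets $Q$, then $Q$ contains a rectangle $I\times J$ with
$|I|+|J|=k+1$ and $|I|,|J|\le d$. In particular, if $2d\le k$, then some
permutation avoids $Q$.
\end{lem}

\begin{proof}
By Hall's theorem, there is a set $I$ of rows whose cells outside $Q$ lie in
fewer than $|I|$ columns. Let $J$ consist of $k+1-|I|$ of the other columns.
Then $I\times J$ is a nonempty subset of $Q$, so $|I|,|J|\le d$.
\end{proof}

Hence a vertex with at most $k/2$ packed neighbors can always be packed, as
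observed in~\cite{CCDK}. This already settles the case $\mad(G)<2$ of
Theorem~\ref{thm:mad}, since $G$ is then a forest.

\begin{lem}\label{lem:halves}
Let $k\in\{4,8\}$, and let $S(v)$ be a half at an unpacked vertex $v$. Suppose
that every packed neighbor of $v$, with at most $k/4$ exceptions, respects the
half opposite to $S(v)$. Then $v$ can be packed so that it respects $S(v)$.
\end{lem}

\begin{proof}
We need a permutation of each of the two boards
\[
S(v)\times\{1,\dots,k/2\}
\qquad\text{and}\qquad
(L(v)\setminus S(v))\times\{k/2+1,\dots,k\}.
\]
A neighbor that respects the opposite half forbids none of their cells. So both
boards have at most $k/4$ forbidden cells in each line, and
Lemma~\ref{lem:hall} applies to each of them.
\end{proof}

\section{Packing numbers of planar graphs with girth $\ge4$}
\label{sec:trianglefree}

We begin with the lower bound. The construction is a rearrangement of the one
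in \cite[Thm.~4.1]{CCZ23}.

\begin{thr}\label{thm:lower}
For each $g\ge5$ there is a planar graph $G$ of girth $g$ with
$\chi_\ell^\star(G)\ge4$.
\end{thr}

\begin{proof}
Let $A_1=\{0,1,2\}$, $A_2=\{0,2,3\}$ and $A_3=\{0,3,1\}$, with indices modulo
$3$. Take three disjoint cycles $C_1,C_2,C_3$ of odd length $n\ge g$. Number the
vertices along $C_i$ from $1$ to $n$, and call the first one $h_i$. Give the list
$A_i$ to the odd vertices of $C_i$, and $A_{i+1}$ to the even ones. Join $h_i$ to
every other vertex of $C_1\cup C_2\cup C_3$ with list $A_i$ by a new path of
length $g$, whose inner vertices also get the list $A_i$.

Draw the paths from $h_i$ to the odd vertices of $C_i$ inside $C_i$, and those
from $h_{i+1}$ to its even vertices outside. This gives a plane piece with $h_i$
and $h_{i+1}$ on a common face. Our graph arises from the triangle $h_1h_2h_3$ by
replacing each edge with such a piece, so it is planar. Every cycle is some
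$C_i$ or contains one of the new paths, so the girth is at least $g$. It becomes
exactly $g$ if we add a disjoint $g$-cycle, which we ignore from now on. Since
there is an odd cycle, $\chi_\ell^\star\ge3$, and it remains to show that our
lists have no packing.

Suppose that $\vec c$ is one. Adjacent vertices with the same list receive
orderings that differ by a rotation, as these are the only derangements of three
elements. The vertices with list $A_i$ induce a connected subgraph, so they all
receive the same cyclic order. If this order is $(0,x,y)$, draw an arc from $x$
to $y$. The three arcs orient the triangle on $\{1,2,3\}$, so they contain a
directed path $x\to y\to z$. Thus two of the lists have cyclic orders $(0,x,y)$
and $(0,y,z)$, and these lists alternate along some $C_i$.

The only rotation of $(0,y,z)$ that differs from $(0,x,y)$ in every position is
$(y,z,0)$. By rotational symmetry, each rotation of either ordering is
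compatible with exactly one rotation of the other. So the vertices
$1,3,\dots,n$ of $C_i$ all receive the same ordering. This is impossible, as $1$
and $n$ are adjacent.
\end{proof}

For the upper bound, call a loopless multigraph \emph{sparse} if
$e(X)\le2|X|-2$ for every nonempty vertex set $X$. The next lemma is the case of
two forests in~\cite{NW}. It has a classical direct proof by Henneberg's
reduction~\cite{Hen}.

\begin{lem}\label{lem:twoforests}
The edges of a sparse multigraph $G$ can be partitioned into two forests.
\end{lem}

\begin{proof}
We use induction on the number of vertices. Some vertex $v$ has degree at most
$3$. If its degree is at most $2$, partition $G\setminus v$ and put the edges at
$v$ into different forests.

Otherwise let $va,vb,vc$ be the edges at $v$. Call $X\subseteq V(G\setminus v)$
\emph{tight} if $e(X)=2|X|-2$. No tight set $X$ contains all of $a,b,c$, since
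$X\cup\{v\}$ would have too many edges. Two intersecting tight sets have a tight
union, because
\[
e(X\cup Y)\ge e(X)+e(Y)-e(X\cap Y)\ge2|X\cup Y|-2.
\]
So, after exchanging $b$ and $c$ if necessary, no tight set contains both $a$ and
$b$. As singletons are tight, $a\ne b$, and $G\setminus v$ stays sparse when we
add a new edge $ab$. Partition this multigraph, replace the new edge by the path
$avb$ in its forest, and add $vc$ to the other forest.
\end{proof}

\begin{thr}[\cite{CCZ26}]\label{thm:four}
Every $4$-fold cover of a sparse graph has a packing.
\end{thr}

\begin{proof}
Partition the edges into forests $F_1$ and $F_2$. Working away from a root in
each component of $F_1$, choose halves that are opposite across every edge of
$F_1$. Order the vertices so that each has at most one earlier neighbor in
$F_2$. By Lemma~\ref{lem:halves} they can be packed in this order, each
respecting its half.
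\end{proof}

\begin{cor}\label{cor:four}
If $G$ is planar and triangle-free, or if $\mad(G)<18/5$, then
$\chi_c^\star(G)\le4$.
\end{cor}

\begin{proof}
If $G$ is not sparse, then $e(X)\ge2|X|-1$ for some nonempty $X$. Since $G$ is
simple, $|X|\ge5$, and so $\mad(G)\ge4-2/5$. Also $G$ is not planar and
triangle-free, as Euler's formula would give $e(X)\le2|X|-4$.
\end{proof}

This proves the bounds $5$ and $4$ in Theorem~\ref{thm:planar} and the bound $4$
in Theorem~\ref{thm:mad}. It also shows that the graphs of
Theorem~\ref{thm:lower} have list packing number exactly $4$.

\section{Planar graphs}\label{sec:planar}

The following statement gives $\chi_c^\star(G)\le8$ for planar $G$, and so
completes the proof of Theorem~\ref{thm:planar}. An \emph{outer} vertex of a
plane graph is a vertex on its outer face.

\begin{thr}\label{thm:eight}
Let $G$ be a plane graph with an $8$-fold cover, and let a half $S(v)$ be
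prescribed at each outer vertex $v$. Then there is a packing in which every
outer vertex respects its half.
\end{thr}

\begin{proof}
We use induction on the number of vertices, the empty graph being trivial. The
outer vertices induce an outerplanar graph, so one of them, say $v$, has at most
two outer neighbors. Its remaining neighbors have no half yet, and are outer in
$G\setminus v$. Prescribe at each of them the half opposite to $S(v)$. Keep the
old halves, and prescribe arbitrary halves at any further outer vertices of
$G\setminus v$. By induction, $G\setminus v$ has a packing respecting all these
halves. Lemma~\ref{lem:halves} extends it to $v$ so that $v$ respects $S(v)$.
\end{proof}

\section{Graphs with small maximum average degree}\label{sec:mad}

We now prove the first two cases of Theorem~\ref{thm:mad}. Throughout this
section, boards have size $k\times k$ and
\[
(k,d,s)=(8,5,4)\qquad\text{or}\qquad(k,d,s)=(5,3,3).
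\]
In both cases $d+s=k+1$. The first lemma says that the last neighbor of a vertex
of degree $d$ can block it only by using $s$ out of $d$ particular cells. The
second lemma lets that neighbor avoid doing so.

Given $d-1$ permutations, call a further permutation \emph{bad} if the $d$
permutations together have no common derangement.

\begin{lem}\label{lem:bad}
For any $d-1$ permutations there is a set $B$ of $d$ cells such that every bad
permutation contains at least $s$ cells of $B$.
\end{lem}

\begin{proof}
We may assume that a bad permutation exists. Let $Q$ be the union of the given
permutations, and call the cells outside $Q$ \emph{open}. By
Lemma~\ref{lem:hall}, each bad permutation has a \emph{trap}: an $s\times d$ or
$d\times s$ rectangle whose open cells all belong to that permutation. No line
has two open cells in one trap, and no line has more than $d-1$ cells in $Q$.

Let $k=5$, and view $Q$ as a bipartite graph between rows and columns. Its
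maximum degree is at most $2$, and a trap induces a $6$-cycle, which is therefore
a component. There is room for only one such component, and we take its three
open cells as $B$.

Let $k=8$, and fix one trap. After transposing and renumbering, it is
$[4]\times[5]$ and its open cells are $(1,1),\dots,(4,4)$. Counting the cells of
$Q$ in its lines shows that
\begin{itemize}
\item[(a)] all cells of $[4]\times\{6,7,8\}$ are open;
\item[(b)] in rows $5$ to $8$, column $5$ has no cell of $Q$, and each of the
columns $1$ to $4$ has at most one.
\end{itemize}
By (b), at most one of the rows $5$ to $8$ has three or more cells of $Q$ in the
first five columns. If there is such a row, number it $5$. Let
$B=\{(1,1),\dots,(5,5)\}$, and note that these cells are open.

Now let $I\times J$ be any trap. If $J$ meets $\{6,7,8\}$, then by (a) at most one
row of $I$ lies in $[4]$, so at least three do not. By (b), each column in $[5]$
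has at least two open cells in those rows. Hence $J\subseteq\{6,7,8\}$, which is
too small. So $J\subseteq[5]$. Each row of $I$ has at least three cells of $Q$ in
the columns $J$, so also $I\subseteq[5]$. Therefore $I\times J$ contains four
cells of $B$, and so does the bad permutation.
\end{proof}

\begin{lem}\label{lem:repack}
Let $B$ be a set of $d$ cells. If at most $d$ given permutations have a common
derangement, then they have one that contains fewer than $s$ cells of $B$.
\end{lem}

\begin{proof}
Take a common derangement with as few cells of $B$ as possible, and suppose that
it has at least $s$. Renumber so that it is the diagonal. Define a digraph on
$[k]$ with an arc $i\to j$ whenever $i\ne j$ and the cell $(i,j)$ lies neither in
$B$ nor in a given permutation. Call $i$ \emph{special} if $(i,i)\in B$. A
directed cycle yields another common derangement, by exchanging the diagonal
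cells of its vertices for its arcs. By minimality, no directed cycle passes
through a special vertex.

For $k=5$, no cell of $B$ is off the diagonal, so all out-degrees are at least
$1$. For $k=8$, at most one cell of $B$ is off the diagonal, so all out-degrees
are at least $2$, except possibly for one that equals $1$. In both cases, a
strong component that no arc leaves has at least $k-d$ vertices ($2$ and $3$,
respectively). None of them is special, since each lies on a directed cycle. The
same holds for a strong component that no arc enters.

Any special vertex can reach a component of the first kind, and can be reached
from one of the second kind. These two components differ, because the special
vertex lies on no directed cycle. Hence $k\ge s+2(k-d)$, which reads $8\ge10$ or
$5\ge7$, a contradiction.
\end{proof}

\begin{thr}\label{thm:madlocal}
If $\mad(G)<d+1$, then every $k$-fold cover of $G$ has a packing.
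\end{thr}

\begin{proof}
Take a counterexample with as few vertices as possible. Since $2(d-1)\le k$,
Lemma~\ref{lem:hall} shows that the minimum degree is at least $d$. Call the
vertices of degree $d$ \emph{low}. If all neighbors of a low vertex $u$ other
than $v$ are packed, let $B_u$ be the set from Lemma~\ref{lem:bad}, carried to
the board of $v$ by $M_{uv}$. Then $u$ can be packed after $v$ whenever
$\vec c(v)$ has fewer than $s$ cells in $B_u$.

\begin{claim}\label{clm:edge}
Every neighbor of a low vertex has degree at least $d+2$.
\end{claim}

Suppose that a low vertex $u$ has a neighbor $v$ of degree at most $d+1$. Pack
$G\setminus u$, in which $v$ has at most $d$ neighbors. By
Lemma~\ref{lem:repack}, we can change $\vec c(v)$ so that it has fewer than $s$
cells in $B_u$. Then the packing extends to $u$, a contradiction.

\begin{claim}\label{clm:star}
A vertex of degree $d+2$ has at most $d$ low neighbors.
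\end{claim}

Suppose that such a vertex $v$ has low neighbors $u_1,\dots,u_{d+1}$. They are
pairwise nonadjacent by Claim~\ref{clm:edge}. Pack
$G\setminus\{v,u_1,\dots,u_{d+1}\}$. Now $v$ has one packed neighbor, and the
permutation it forbids has at least $(k-1)!$ derangements, one for each
$k$-cycle. At most $(d+1)\binom{d}{s}(k-s)!$ permutations contain $s$ cells of
some $B_{u_j}$. As $720<7!$ and $8<4!$, some derangement does not. Use it at $v$
and then pack each $u_j$, a contradiction.

\medskip
Finally, give each vertex a charge equal to its degree, and let each low vertex
take $1/d$ from each neighbor. By Claim~\ref{clm:edge}, the vertices of degree
$d$ and $d+1$ end with charge $d+1$. By Claim~\ref{clm:star}, those of degree
$d+2$ keep at least $d+1$. Every other vertex keeps at least
$(d+3)(1-1/d)\ge d+1$. So the average degree is at least $d+1$, contrary to the
hypothesis.
\end{proof}

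This completes the proof of Theorem~\ref{thm:mad}.

\section{Concluding remarks and open problems}\label{sec:conc}

It is conjectured in~\cite{CCK} that the bound $8$ can be lowered to $6$, even
for $K_5$-minor-free graphs. The proof of Theorem~\ref{thm:eight} does not give
this, because each of the two small boards must have side $4$ to withstand two
outer neighbors. Is there another kind of prescription on the outer face that
works for $7$-fold or $6$-fold covers?

It is conjectured in~\cite{CCZ26} that $\mad(G)<5$ implies
$\chi_c^\star(G)\le6$. This corresponds to $(k,d,s)=(6,4,3)$, where
Lemma~\ref{lem:repack} is false. Indeed, take the four nontrivial powers of the
cycle $(1\,2\,3\,4\,5)$, as permutations of $[6]$. Their common derangements are
the transpositions $(i\;6)$, and each of these contains at least three of the
cells $(1,1),\dots,(4,4)$. A proof along the lines of Section~\ref{sec:mad} may
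therefore have to repack more than one neighbor of a low vertex.

\end{document}
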